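\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\HH{\mathbb{H}} \def\VV{\mathbb{V}}
\def\g{\mathfrak{g}} \def\m{\mathfrak{m}} \def\so{\mathfrak{so}}
\def\A{\mathcal{A}} \def\D{\mathcal{D}} \def\Hb{\mathcal{H}} \def\N{\mathcal{N}}
\def\Q{\mathcal{Q}} \def\Sc{\mathcal{S}} \def\T{\mathcal{T}} \def\V{\mathcal{V}}
\def\W{\mathsf{W}} \def\Cot{\mathsf{C}} \def\Rho{\mathsf{P}}
\def\hook{\,\lrcorner\,} \def\la{\langle} \def\ra{\rangle}
\def\qi{\mathbf{i}} \def\qj{\mathbf{j}} \def\qk{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
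\newtheorem{Example}[Definition]{Example}

\begin{document}

\title{Quaternionic contact Fefferman spaces and the kernel of the Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Fefferman spaces of quaternionic contact (qc) manifolds without assuming any symmetry or holonomy reduction. A conformal manifold of signature $(p,3)$, $p>3$, is locally such a space as soon as its Weyl tensor annihilates a shear-free foliation by light-like $3$-manifolds which is twisting at one point. A theorem of Goldberg--Sachs type shows that the absence of shear is automatic for elliptic foliations, provided the Weyl tensor is non-degenerate on the screen bundle. As a corollary, the Cotton conditions and the scalar equations can be deleted from the quaternionic Sparling criteria of J. Alt.
\end{abstract}

\section{Introduction}

Fefferman's construction \cite{Fef} turns a CR manifold into a conformal manifold, and it is natural to ask which conformal manifolds arise. The classical answer is Sparling's criterion \cite{Gra}: there must be a light-like conformal Killing field which annihilates the Weyl tensor $\W$ and the Cotton--York tensor $\Cot$, and which satisfies a scalar inequality. In \cite{CG,Lei} this was related to special unitary conformal holonomy.

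The quaternionic counterpart is due to O. Biquard \cite{Biq}. A \emph{qc manifold} has dimension $4n+3$, $n\geq1$, and carries a distribution which is locally the kernel of three $1$-forms, whose differentials restrict to the fundamental forms of a positive definite quaternionic Hermitian structure. For $n=1$ the integrability condition of \cite{Duch} is included. Its \emph{qc Fefferman space} is an $S^3$- or $SO(3)$-bundle with a conformal structure of signature $(4n+3,3)$.

J. Alt \cite[theorem A]{Alt} showed that these spaces are characterized locally by conformal holonomy in $Sp(n+1,1)$, and globally by adding topological conditions on the fibers. He also gave criteria of Sparling type. For conformal Killing fields $k_i$ of a metric $f$, with $L_{k_i}f=\lambda_if$, put
\begin{align}
\beta_{ij}=\Rho(k_i,k_j)+\tfrac14\big(\lambda_i\lambda_j-k_i(\lambda_j)-k_j(\lambda_i)\big), \label{beta}
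\end{align}
where $\Rho$ is the Schouten tensor, with the sign fixed in section 2. The criteria ask for two independent, orthogonal, light-like conformal Killing fields $k_1,k_2$ such that
\begin{align}
k_i\hook\W=0,\qquad k_i\hook\Cot=0,\qquad \beta_{12}=0,\qquad \beta_{ii}<0,\qquad \beta_{11}\beta_{22}=-\beta_{33}, \label{alt}
\end{align}
where $k_3$ is a third field built from $k_1$ and $k_2$.

We show that the Killing fields need not be assumed. They can be recovered from a foliation in the kernel of $\W$.

\begin{Definition}
Let $(F,f)$ have signature $(p,3)$, $p>3$, and Levi-Civita connection $D$. A \emph{light-like foliation} is an integrable, totally null subbundle $\V\subset TF$ of rank $3$. We put $\Hb=\V^\perp$ and call the positive definite bundle $\Hb/\V$ the \emph{screen}. The foliation is:

i) \emph{projectable} if $[\Gamma(\V),\Gamma(\Hb)]\subset\Gamma(\Hb)$;

ii) \emph{shear-free} if, for each $k\in\Gamma(\V)$, $L_kf$ is a multiple of $f$ on $\Hb\times\Hb$;

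iii) \emph{twisting at $x$} if sections of $\Hb$ and their brackets span $T_xF$;

iv) \emph{elliptic at $x$} if it is projectable and, for each $k\in\Gamma(\V)$ with $k_x\neq0$, the endomorphism $v\mapsto D_vk$ of $k_x^\perp/\V_x$ has no real eigenvalue.
\end{Definition}

These notions are conformally invariant. Lemma \ref{geodesic} shows that (ii) implies (i), and that the endomorphism in (iv) is well defined. Our main results are the following two theorems.

\begin{TheoremA}
Let $\V$ be a light-like foliation of a connected pseudo-Riemannian manifold $(F,f)$ of signature $(p,3)$, $p>3$. The following are equivalent:

i) $p=4n+3$, and $(F,[f],\V)$ is locally isomorphic to a qc Fefferman space with its vertical foliation.

ii) $\V\hook\W=0$, and $\V$ is shear-free and twisting at one point.

iii) $\V\hook\W=0$, and $\V$ is shear-free and elliptic at one point.

\noindent In (iii), ellipticity is automatic if some leaf is compact with finite fundamental group. If the conditions hold and the leaves are the fibers of an $S^3$-bundle over a simply connected manifold, then $(F,[f])$ is globally a qc Fefferman space.
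\end{TheoremA}

If $\V\hook\W=0$, then $\W$ induces a curvature tensor on the screen. We call it \emph{non-degenerate} if no non-zero screen vector annihilates it.

\begin{TheoremB}
Let $(F,f)$ be as above, and let $\V$ be a projectable light-like foliation with $\V\hook\W=0$. Suppose that $\V$ is everywhere elliptic, as is the case if all leaves are compact with finite fundamental group. If $\W$ is non-degenerate on the screen over a dense subset of $F$, then $\V$ is shear-free. Hence $(F,[f],\V)$ is locally a qc Fefferman space with its vertical foliation.
\end{TheoremB}

When symmetries are given, theorem A shortens the list (\ref{alt}).

\begin{CorollaryC}
Let $(F,f)$ be as above. Each of the following implies $p=4n+3$ and $Hol(F,[f])\subseteq Sp(n+1,1)$:

a) There are conformal Killing fields $k_1,k_2$ with $f(k_i,k_j)=0$ and $k_i\hook\W=0$ for $i,j=1,2$, such that the $2\times2$ matrix $(\beta_{ij})$ is negative definite at one point.

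b) $SU(2)$ acts conformally, and one fundamental vector field $k\not\equiv0$ satisfies $f(k,k)=0$ and $k\hook\W=0$.

\noindent If the action in (b) is free, then $(F,[f])$ is globally a qc Fefferman space.
\end{CorollaryC}

Since this holonomy reduction is global, (a) can replace (\ref{alt}) in the global form of Alt's theorem as well.

Apart from \cite{Alt}, the closest earlier work is that of A. Taghavi-Chabert in Lorentzian signature. He obtains almost CR structures from twisting shear-free congruences under a condition on $\W$ \cite{TC1}, and in \cite{TC2} he extends Sparling's criterion and gives conditions for such a congruence to come from a perturbed Fefferman space. M. Hammerl \cite{Ham} has recently classified the irreducible conformal holonomy algebras; our concern is instead with conditions which force a reduction. Theorem B may be contrasted with the Lorentzian case, where the shear-free part of the Goldberg--Sachs theorem fails in higher dimensions (cf. \cite{OPPR}).

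Section 2 fixes conventions and states results which we quote. In section 3 we show that the Cotton condition is automatic, so that the tractor connection descends to the leaf space. Section 4 proves theorem A and corollary C, and section 5 proves theorem B. Section 6 shows by examples that the hypotheses on shear, twist, ellipticity, projectability and $\W$ cannot be omitted. We do not settle whether, without the non-degeneracy in theorem B, a dense open subset of $F$ is still locally a qc Fefferman space for some \emph{other} foliation.

\section{Tractor calculus: background and conventions}

The metric $f$ splits the standard tractor bundle \cite{BEG} as $\T=\R X\oplus TF\oplus\R Y$. Here $X,Y$ are null and orthogonal to $TF$, $\la X,Y\ra=1$, and $\la\,,\ra=f$ on $TF$. As in \cite{Alt}, define $\Rho$ by $\mathrm{Ric}+(\dim F-2)\Rho+\mathrm{tr}(\Rho)f=0$. The tractor connection is the metric connection with
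$$\nabla_vX=v,\qquad \nabla_vz=D_vz+\Rho(v,z)X-f(v,z)Y\qquad\text{for } z\in\Gamma(TF).$$
Writing $(a\wedge b)z=\la b,z\ra a-\la a,z\ra b$, its curvature is $\Omega(u,v)=\W(u,v)+\Cot(u,v)\wedge X$. This fixes the sign of the $TF$-valued $2$-form $\Cot$. The Bianchi identities give
\begin{align}
\sum_{\rm cyc}f(\Cot(u,v),w)=0,\qquad \sum_{\rm cyc}\big((D_u\W)(v,w)+\Cot(v,w)\wedge u\big)=0. \label{bianchi}
\end{align}

\begin{Proposition}[\cite{Gov,Cap}] \label{killing}
A conformal Killing field $k$, with $L_kf=\lambda f$, determines linearly a section $s$ of $\so(\T)$ with $sX=k-\frac12\lambda X$ and $\nabla_vs=\Omega(v,k)$. Every parallel section of $\so(\T)$ arises in this way.
\end{Proposition}

A \emph{parallel quaternionic structure} is a triple $I,J,K=IJ$ of parallel, skew-symmetric complex structures on $\T$. In signature $(4n+3,3)$, one exists if and only if $Hol(F,[f])\subseteq Sp(n+1,1)$.

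\begin{Theorem}[{\cite[theorem A, proposition 4.1, theorem 5.1]{Alt}}] \label{holonomy}
A conformal manifold of signature $(4n+3,3)$, $n\geq1$, is locally a qc Fefferman space if and only if it locally has a parallel quaternionic structure. The vertical bundle is $\HH X/\R X\subset X^\perp/\R X=TF$. If the structure is defined globally and the leaves of this distribution are the fibers of an $S^3$-bundle, the manifold is globally a qc Fefferman space.
\end{Theorem}

Our model for a fiber of $\T$ is the graded left $\HH$-module
$$\VV=\VV_1\oplus\VV_0\oplus\VV_{-1}=\HH\oplus\HH^n\oplus\HH,\qquad |(a,s,b)|^2=2\,\mathrm{Re}(a\bar b)+|s|^2 .$$
It induces a $|2|$-grading of $\so(\VV)$, and there is a graded orthogonal decomposition
$$\so(\VV)=\g\oplus\mathfrak{sp}(1)\oplus\m .$$
Here $\g=\mathfrak{sp}(n+1,1)$ consists of the $\HH$-linear elements, and $\mathfrak{sp}(1)$ of the multiplications by imaginary scalars.

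\begin{Lemma} \label{kostant}
The Lie algebra cohomology $H^1(\g_-,\m)$ vanishes in all positive homogeneities.
\end{Lemma}

\begin{proof}
We use Kostant's theorem (\cite{Kos}, \cite[section 3.3]{CS}) in the following form. Let a complex simple Lie algebra be graded by one simple root $\alpha$, with grading element $Z$, and let $U$ be irreducible of lowest weight $-\lambda$. Then $H^1(\g_-,U)$ is concentrated in homogeneity $1+\lambda(\alpha^\vee)-\lambda(Z)$.

As $\VV\otimes\C=\C^2\otimes\C^{2n+4}$, the $\g$-module $\m\otimes\C$ consists of three copies of $\Lambda^2_0\C^{2n+4}$. The eigenvalues of $Z$ on $\C^{2n+4}$ are $1,1,0,\dots,0,-1,-1$. So $\alpha$ is the second simple root, $\lambda$ is the second fundamental weight, and the homogeneity is $1+1-2=0$.
\end{proof}

\section{Light-like foliations and their leaf spaces}

\subsection{The Cotton condition}

\begin{Lemma} \label{cotton}
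Let $\V\subset TF$ be integrable of rank $3$, with $\V\hook\W=0$. Then $k\hook\Omega=0$ and $\Omega(\cdot,\cdot)k=0$ for all $k\in\V$.
\end{Lemma}

\begin{proof}
Insert $k,k'\in\Gamma(\V)$ and any $u$ in the second identity of (\ref{bianchi}). The derivatives of $\W$ add up to $-\W([k,k'],u)=0$, which leaves
$$\Cot(k',u)\wedge k-\Cot(k,u)\wedge k'+\Cot(k,k')\wedge u=0.$$
Fix $u\in T_xF\setminus\V_x$, and let $c(k)$ be the class of $\Cot(k,u)$ in $T_xF/\R u$. Then $c(k')\wedge k=c(k)\wedge k'$, so $c(k)\wedge k'\wedge k=0$ for all $k'$. Since $\V$ has rank $3$, this forces $c(k)\in\R k$. Thus $c$ is multiplication by a scalar $t$, and $tk'\wedge k=tk\wedge k'$ gives $t=0$.

Hence every $u\notin\V_x$ is an eigenvector of $\Cot(k,\cdot)$, which is therefore a multiple of the identity. It vanishes because $\Cot(k,k)=0$. The first identity of (\ref{bianchi}) now gives $f(\Cot(u,v),k)=0$.
\end{proof}

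\begin{Lemma} \label{geodesic}
A shear-free light-like foliation is projectable. If $\V$ is projectable, then $D_kk'\in\Gamma(\V)$ and $D_wk\in\Gamma(\Hb)$ for all $k,k'\in\Gamma(\V)$ and $w\in\Gamma(\Hb)$.
\end{Lemma}

\begin{proof}
By integrability,
$$(L_kf)(k',w)=-f(k',[k,w])=f(D_kk',w)+f(D_wk,k').$$
The first equality proves the first claim. Of the two terms on the right, one is symmetric in $k,k'$ and the other is skew. So both vanish if their sum always does.
\end{proof}

\subsection{Descent to the leaf space}

Let $\V$ be projectable, with $\V\hook\W=0$, and put
$$E=\R X\oplus\V\subset\T,\qquad \Sc=E^\perp/E\cong\Hb/\V.$$
By the two lemmas, $E$ is totally null, parallel along $\V$, and annihilated by the values of $\Omega$. In a foliated chart with leaf space $M$, trivialize $\T$ by parallel transport along the plaques. Since $\V\hook\Omega=0$, the connection form is basic. Thus $\T$, its metric, $\nabla$ and $E$ are pulled back from $M$, where we use the same symbols. The bundle $\Hb$ projects to a distribution $\D\subset TM$ of corank $3$. For $e,e'\in E$ define the tensors
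$$\theta_e(v)=\nabla_ve \bmod E,\qquad \sigma(v)(e,e')=\la\nabla_ve,e'\ra,\qquad \phi_e=\theta_e|_\D .$$
By lemma \ref{geodesic}, $\sigma:TM\to\Lambda^2E^*$ vanishes on $\D$, and $\phi_e$ maps $\D$ to $\Sc$.

A point $x\in F$ above $y\in M$ gives a vector $e_0=X_x\in E_y$. As $\nabla_vX=v$, the maps
\begin{align}
\theta_{e_0}:T_yM\to e_0^\perp/E,\qquad \phi_{e_0}:\D\to\Sc,\qquad \sigma(\cdot)(e_0,\cdot):T_yM/\D\to(E/\R e_0)^* \label{isos}
\end{align}
are bijective. In particular $\Sigma=\sigma(TM)$ has rank $3$. For the same reason, $x\mapsto\R_+X_x$ is a local diffeomorphism from the plaque to the sphere of rays in $E_y$.

Expanding $\la\Omega(u,v)e,e'\ra=0$, and applying $d^\nabla$ to $\Omega e=0$, we obtain
\begin{align}
\sigma([u,v])(e,e')&=\la\phi_eu,\phi_{e'}v\ra-\la\phi_{e'}u,\phi_ev\ra &&\text{for } u,v\in\Gamma(\D), \label{levi}\\
\sum_{\rm cyc}\Omega(u,v)\theta_e(w)&=0 &&\text{for } u,v,w\in TM. \label{first}
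\end{align}
All tensors, including $\la\,,\ra$, are extended complex multilinearly.

\begin{Lemma} \label{basic}
a) Let $e$ and $u$ be complex vectors with $\theta_e(u)=0$. Then $\la\Omega(u,v)z,z'\ra=0$ for all $v$ and all $z,z'\in\mathrm{im}\,\theta_e$.

b) $\V$ is elliptic at $x$ if and only if $\theta_e$ is injective for all real $e\neq0$ in $E_y$. This holds if the leaf through $x$ is compact with finite fundamental group.

c) $\V$ is shear-free if and only if, at each point, there is a quadratic form $q\geq0$ on $E$ with
\begin{align}
|\phi_eu|^2=q(e)\,|\phi_{e_0}u|^2\qquad\text{for } e\in E,\ u\in\D. \label{clifford}
\end{align}
In this case $\V$ is twisting at $x$ if and only if $q$ is definite there.
\end{Lemma}

\begin{proof}
a) The expression $\la\Omega(u,v)\theta_ew,\theta_ew'\ra$ is symmetric in $v,w$ by (\ref{first}), and skew in $w,w'$. Hence it vanishes.

b) The first claim follows from $\theta_{k-tX}(v)=D_vk-tv-f(v,k)Y \bmod E$. On the universal cover of a leaf, $E$, $\T$ and $TF/\V$ are trivialized by their flat connections, and $\theta$ is constant. If this cover is compact, the local diffeomorphism $x\mapsto\R_+X_x$ is onto $S^3$. So every $e\neq0$ is a multiple of some $X_x$, and (\ref{isos}) applies.

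c) For projectable sections $u,v$ of $\Hb$ we have $(L_kf)(u,v)=k(f(u,v))$ and $f(u,v)=\la\phi_Xu,\phi_Xv\ra$. So $\V$ is shear-free exactly when the metrics $|\phi_{X_x}\cdot|^2$ on $\D_y$ are proportional along each plaque. This is (\ref{clifford}) for an open cone of vectors $e$, and hence for all $e$, by polynomiality.

Identify $\D$ with $\Sc$ by $\phi_{e_0}$. If $e$ is $q$-orthogonal to $e_0$, polarizing (\ref{clifford}) shows that $\phi_e$ is skew, and (\ref{levi}) becomes
\begin{align}
\sigma([u,v])(e_0,e)=2\la u,\phi_ev\ra. \label{twist}
\end{align}
By (\ref{isos}), twisting means that $\phi_e\neq0$ for every such $e\neq0$, that is, that $q$ is definite.
\end{proof}

\section{Geometry of shear-free foliations}

\subsection{Algebraic identities}

We work at one point. The first lemma is stated for a subspace of $\D$, as this will be needed in section 5.

\begin{Lemma} \label{quaternions}
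Let $0\neq\D'\subseteq\D$ be such that all $\phi_e$ map $\D'$ into $\Sc'=\phi_{e_0}\D'$, and such that (\ref{clifford}) holds on $\D'$ with $q$ definite. Then there are an isometry $(E,q)\cong\HH$ with $e_0=1$ and an orthogonal left $\HH$-module structure on $\Sc'$, for which $\phi_eu=e\cdot\phi_1u$ on $\D'$ and
\begin{align}
\Sigma=\{(e,e')\mapsto\mathrm{Re}(e\,\xi\,\overline{e'})\ :\ \xi\in\mathrm{Im}\,\HH\}. \label{selfdual}
\end{align}
In particular, $q$ is determined by $\Sigma$ and $e_0$.
\end{Lemma}

\begin{proof}
Extend $e_0$ to a $q$-orthonormal basis and identify $\D'=\Sc'$. By (\ref{clifford}), the maps $I_a=\phi_{e_a}$, $a=1,2,3$, are anticommuting skew complex structures. By (\ref{isos}) there are constants $c_a$ with $\sigma(\cdot)(e_1,e_2)=\sum c_a\sigma(\cdot)(e_0,e_a)$. Then (\ref{levi}) and (\ref{twist}) give $-I_1I_2=\sum c_aI_a$. Since $I_1I_2$ anticommutes with $I_1$ and $I_2$, we get $I_1I_2=I_3$, after changing the sign of $e_3$ if necessary. Thus $\sigma(\cdot)(e_1,e_2)=-\sigma(\cdot)(e_0,e_3)$, and cyclically, which is (\ref{selfdual}). So $\Sigma$ is the space of anti-self-dual forms of $q$. This determines the conformal class of $q$, and $q(e_0)=1$.
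\end{proof}

\begin{Lemma} \label{linear}
Identify $\T_y$ isometrically with $\VV$, so that $E=\VV_1=\HH$ and $e_0=1$. If $\theta_e=e\cdot\theta_1$ on all of $T_yM$, then $\Omega_y$ takes values in $\g$.
\end{Lemma}

\begin{proof}
The map $\theta_1$ identifies $T_yM$ with $\HH^n\oplus\mathrm{Im}\,\HH\subset\HH^{n+1}=\VV/E$. After complexification, $\VV/E$ consists of $(n+1)$-tuples of $2\times2$ matrices, and $T_yM$ of those whose last entry is trace-free. For a line $h\subset\C^2$, let $L_h$ be the space of tuples with all columns in $h$.

Given any two lines $h,h'$, choose a matrix $e$ with kernel $h$ and image $h'$. Then $\theta_e$ has kernel $L_h\cap(T_yM\otimes\C)$ and image $L_{h'}$. As $h$ varies, these kernels span $T_yM\otimes\C$, because nilpotent matrices span $\mathfrak{sl}(2,\C)$. By lemma \ref{basic}(a), each $2$-form $\la\Omega(u,v)\cdot,\cdot\ra$ therefore vanishes on every $L_{h'}$. The eigenspaces of $\qi,\qj,\qk$ are among the $L_{h'}$, so the form is invariant under $\qi,\qj,\qk$.
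\end{proof}

\subsection{Proof of theorem A}

The induction in the next proof is the usual normalization procedure of parabolic geometry (cf. \cite[section 3.1]{CS}).

\begin{Proposition} \label{parallel}
Let $\V$ be shear-free and twisting at $x$, with $\V\hook\W=0$. Then $p=4n+3$, and near $x$ there is a parallel quaternionic structure with $E=\HH X$. Every parallel section of $\so(\T)$ which preserves $E$ is a constant linear combination of $I,J,K$.
\end{Proposition}

\begin{proof}
We work on a small leaf space $M$. Lemma \ref{quaternions}, with $\D'=\D$, gives $p=4n+3$. Choose smoothly the basis $e_a$, a quaternionic orthonormal frame of $\Sc$, and an isometric splitting $\T\cong E\oplus\Sc\oplus E^*$. This yields an isometry $\T\cong M\times\VV$ with $E=\VV_1$. Write $\nabla=d+\omega$. By lemma \ref{quaternions}, the components $\omega_{-2}$ and $\omega_{-1}$ induce isomorphisms
$$TM/\D\to\g_{-2},\qquad \D\to\g_{-1}.$$
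By (\ref{levi}), they carry the Levi bracket of $\D$ to the bracket of $\g_-$. We measure homogeneity by giving $\D$ degree $-1$ and $TM/\D$ degree $-2$.

Decompose $\omega=\gamma+\alpha+\mu$ according to $\g\oplus\mathfrak{sp}(1)\oplus\m$. Then $\alpha$ and $\mu$ have homogeneity at least $1$, and
$$\Omega^\m=d\mu+[\gamma+\alpha,\mu]+\tfrac12[\mu,\mu]^\m .$$
Suppose that $\mu$ has homogeneity at least $j\geq1$, with leading part $\mu_j:M\to C^1(\g_-,\m)$. Then $\Omega^\m$ has homogeneity at least $j$, and its leading part is
$$\partial\mu_j(a,b)=[a,\mu_jb]-[b,\mu_ja]-\mu_j[a,b].$$
We claim that $\partial\mu_j=0$. For $j=1$, this holds because $\Omega E=0$ implies that $\Omega$ has homogeneity at least $2$. For $j\geq2$, the negative part of $\omega$ is $\g$-valued on all of $TM$. Then $\theta_e=e\cdot\theta_1$, and lemma \ref{linear} gives $\Omega^\m=0$.

By lemma \ref{kostant}, $\mu_j=-\partial\psi$ for a smooth map $\psi:M\to\m_j$. Changing the frame by $\exp\psi$ alters $\omega$ only in homogeneity at least $j$, and adds $\partial\psi$ in homogeneity $j$. The new $\mu$ thus has homogeneity at least $j+1$. After finitely many steps, $\mu=0$. Lemma \ref{linear} now gives $d\alpha+\frac12[\alpha,\alpha]=0$, so a local $Sp(1)$-valued change of frame removes $\alpha$. In the resulting frame, multiplication by $\qi,\qj,\qk$ is parallel and preserves $E$.

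Finally, let $s$ be parallel and skew, with $sE\subset E$. Then $\theta_{se}=s\theta_e$. Write $sX=aX$ for a quaternion-valued function $a$. From $s\theta_X=a\theta_X$ we get $s=a$ on $\Sc$, so $a$ is imaginary. Next, $\phi_{se}=\phi_{ae}$ gives $s=a$ on $E$. Thus $s-a$ induces zero on $E$, $\Sc$ and $\T/E^\perp$. It follows that $\mathrm{tr}(aI)=\mathrm{tr}(sI)$ is constant, and likewise for $J,K$. So $a$ is constant and $s-a$ is parallel. It kills the sections of $E$, and hence their derivatives, and together these span $\T$.
\end{proof}

\begin{proof}[Proof of theorem A]
(i) $\Rightarrow$ (iii). By theorem \ref{holonomy} and proposition \ref{killing}, $\V$ is locally spanned by conformal Killing fields annihilating $\Omega$. So it is shear-free and annihilates $\W$. It is elliptic because $\theta_{aX}=a\theta_X$ for $a\in\HH$.

(iii) $\Rightarrow$ (ii), and the assertion about compact leaves, follow from lemma \ref{basic}(b) and (c).

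(ii) $\Rightarrow$ (i). Let $U\neq\emptyset$ be the open set where $\V$ is twisting. By proposition \ref{parallel}, the local triples $I,J,K$ span a well-defined flat parallel subbundle $\Q\subset\so(\T)$ over $U$. If $U\neq F$, choose a smooth path $c$ with $c([0,1))\subset U$ and $c(1)\notin U$, and transport a triple along it. The relations $E=\HH X$ and $\theta_{aX}=a\theta_X$ persist at $c(1)$ by continuity. So $\V$ is elliptic, hence twisting, at $c(1)$, a contradiction. Thus $U=F$, and theorem \ref{holonomy} gives (i).

In the situation of the last assertion, $F$ is simply connected. So $\Q$ has a global parallel frame, and the global part of theorem \ref{holonomy} applies.
\end{proof}

\subsection{Sparling's criteria: proof of corollary C}

It suffices to show in each case that three global conformal Killing fields span a foliation $\V$ as in theorem A. Indeed, their adjoint tractors $s$ are then parallel by lemma \ref{cotton}. They preserve $E$, since $sX\in E$ and $sk'=\nabla_{k'}(sX)$ for $k'\in\V$. So they form a global parallel frame of $\Q$. The claim about free actions then follows from theorem \ref{holonomy}.

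\begin{proof}[Case (a)]
We start, as in \cite{CG}, by differentiating the null condition. Let $k$ be a constant linear combination of $k_1,k_2$, with adjoint tractor $s$. Then $\nabla_vs=\Cot(v,k)\wedge X$ kills $X$ and maps $X^\perp$ into $\R X$. Differentiating $\la sX,sX\ra=0$ gives $s^2X=\beta X$ for a function $\beta$. Using $sv=\nabla_v(sX)$, one finds that $\beta$ is the value of the quadratic form (\ref{beta}) on $k$. Differentiating again shows that $s^2-\beta$ maps $X^\perp$ into $\R X$. Being symmetric, it has the form
$$(s^2-\beta)z=\la\nu,z\ra X+\la X,z\ra\nu$$
for a tractor $\nu$. For $z,z'\in\{X,sX\}^\perp$ we have $\la\nabla_v(s^2)z,z'\ra=0$, that is,
$$d\beta(v)\la z,z'\ra+\la\nu,z\ra\la v,z'\ra+\la v,z\ra\la\nu,z'\ra=0 .$$
The metric on $\{X,sX\}^\perp$ has rank greater than $2$, so $d\beta=0$. Taking $z=z'$ then gives $\la\nu,z\ra=0$. Hence $s^2=\beta$ on $\{X,sX\}^\perp$.

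The matrix $(\beta_{ij})$ is therefore constant, and we may assume that $\beta_{ij}=-\delta_{ij}$. Then $s_is_j+s_js_i=-2\delta_{ij}$ on $\{X,s_1X,s_2X\}^\perp$. It follows that
$$E=\mathrm{span}(X,s_1X,s_2X,s_1s_2X)$$
is totally null and invariant under $s_1,s_2$, which generate quaternionic structures on $E$ and $E^\perp$. In particular $\V=E/\R X$ has rank $3$. Modulo $X,k_1,k_2$ we have $[k_1,k_2]\equiv s_2k_1-s_1k_2\equiv-2s_1s_2X$. So $\V$ is spanned by the conformal Killing fields $k_1,k_2,[k_1,k_2]$, all of which annihilate $\W$. Finally, $\nabla_v(aX)\equiv av \bmod X$ for $a=1,s_1,s_2,s_1s_2$. Taking $v\in\V$ shows that $\V$ is integrable. Taking $v\in\Hb$ shows that the form $q$ in (\ref{clifford}) is definite, so $\V$ is twisting.
\end{proof}

\begin{proof}[Case (b)]
Every non-zero element of $\mathfrak{su}(2)$ gives a non-zero multiple $k'$ of a translate of $k$. So $k'$ is light-like and annihilates $\W$. By averaging, we may assume that $f$ and an auxiliary Riemannian metric are invariant. If $k'$ had a zero, its linearization $A$ there would be $f$-skew with $f(Av,Av)=0$, so that $A^2=0$. As $A$ is also skew for a definite metric, $A=0$, and then $k'\equiv0$, a contradiction. The action is therefore locally free. Its orbits form a shear-free light-like foliation whose leaves are compact with finite fundamental group.
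\end{proof}

\section{A Goldberg--Sachs theorem}

We now assume that $\V$ is elliptic, with $\V\hook\W=0$. The algebraic identity (\ref{first}) will split the complexified screen into blocks of $2\times2$ matrices. The differential Bianchi identity will then exclude the blocks which have shear.

\subsection{The algebra generated by the optical matrices}

Fix a point $x$ where $\W$ is non-degenerate on the screen, and let $e_0=X_x$. For real $e\neq0$, $\theta_e$ is injective and $\phi_e:\D\to\Sc$ is bijective. So $\sigma(v)(e,\cdot)=0$ implies $v\in\D$. Thus the non-zero elements of $\Sigma$ are non-degenerate, and the wedge product is definite on $\Sigma$. Such a subspace of $\Lambda^2E^*$ is the space of anti-self-dual forms for some Euclidean metric and orientation. We may therefore identify $E=\HH$, with $e_0=1$, so that (\ref{selfdual}) holds.

Write $\phi_0,\dots,\phi_3$ for $\phi_e$ with $e=1,\qi,\qj,\qk$. Give $\D$ the metric for which $\sum\phi_a^t\phi_a=1$, and put
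$$\Phi_{ab}=\phi_a^t\phi_b-\phi_b^t\phi_a,\qquad \Psi_{ab}=\phi_a\phi_b^t-\phi_b\phi_a^t .$$
By (\ref{levi}), $\Phi_{01}=-\Phi_{23}$, and cyclically in $1,2,3$. These equations, which are of ADHM type, say that the square quaternionic matrix $G=\phi_0-\qi\phi_1-\qj\phi_2-\qk\phi_3$ satisfies $G^*G=1$. Hence also $GG^*=1$, which gives
\begin{align}
\sum\phi_a\phi_a^t=1,\qquad \Psi_{01}=+\Psi_{23}. \label{dual}
\end{align}
Let $\A\subset\mathrm{End}(\Sc\otimes\C)$ be the unital algebra generated by $A_a=\phi_a\phi_0^{-1}$, $a=1,2,3$. In the next lemma, norms, adjoints and orthogonal complements are Hermitian.

\begin{Lemma} \label{algebra}
a) $\A$ is semisimple and closed under adjoints.

b) If $TA_a=A_a^tT$ for $a=1,2,3$, then $T=0$.

c) $\A$ is the smallest linear subspace which contains $1,A_1,A_2,A_3$ and is closed under squaring.
\end{Lemma}

\begin{proof}
a) Let $\Sc'$ be invariant. Let $P'$ and $P$ be the orthogonal projections onto $\Sc'$ and $\D'=\phi_0^{-1}\Sc'$. By (\ref{dual}),
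$$\sum\|P'\phi_a\|^2=\dim\Sc'=\sum\|\phi_aP\|^2=\sum\|P'\phi_aP\|^2 .$$
So each $\phi_a$ maps $\D'^\perp$ to $\Sc'^\perp$, and $\Sc'^\perp$ is invariant. Hence $\A$ is semisimple, and the adjoints of its elements preserve all invariant subspaces. An operator preserving all invariant subspaces of a semisimple matrix algebra belongs to that algebra.

b) Put $B=T\phi_0$ and $B'=\phi_0^tT$, so that $B'\phi_a=\phi_a^tB$ for $a=0,\dots,3$. Summing squared norms gives $\|B'\|=\|B\|$. Therefore
$$\sum\|\phi_aB'-B\phi_a^t\|^2=2\|B\|^2-2\,\mathrm{Re}\sum\mathrm{tr}(\phi_a\phi_a^tBB^*)=0 .$$
So $B\phi_a^t\phi_b=\phi_aB'\phi_b=\phi_a\phi_b^tB$, and $B\Phi_{ab}=\Psi_{ab}B$. The change of sign in (\ref{dual}) now gives
$$B\Phi_{01}=\Psi_{01}B=\Psi_{23}B=B\Phi_{23}=-B\Phi_{01}.$$
Thus the skew-adjoint map $\Phi_{01}$ vanishes on $(\ker B)^\perp$. By the proof of (a), $\phi_0$ maps this space onto the invariant subspace $(\ker T)^\perp$, on which $A_1$ is then self-adjoint. By ellipticity $A_1$ has no real eigenvalue, so $T=0$.

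c) By (b), the semisimple representations of the free algebra on three letters given by $(A_a)$ and $(A_a^t)$ have no common constituent. By the density theorem, for each $A\in\A$ there is a non-commutative polynomial $w$ with $w(A_1,A_2,A_3)=A$ and $w(A_1^t,A_2^t,A_3^t)=0$. If $\tilde w$ denotes $w$ with all words reversed, this gives $A=(w+\tilde w)(A_1,A_2,A_3)$. Cohn's theorem \cite{Cohn} states that a polynomial in at most three letters which is invariant under reversal can be built from $1$ and the letters by linear combinations and the product $ab+ba$. This proves (c).
\end{proof}

Let $R$ be the curvature tensor which $\W_x$ induces on $\Sc$:
$$R(s_1,s_2,s_3,s_4)=\la\Omega(\phi_0^{-1}s_1,\phi_0^{-1}s_2)s_3,s_4\ra .$$
Decompose $\Sc\otimes\C$ into isotypic components $\Sc_\lambda=\C^{m_\lambda}\otimes\C^{r_\lambda}$ for $\A$, and put $\D_\lambda=\phi_0^{-1}\Sc_\lambda$. On $\Sc_\lambda$, write $\phi_e\phi_0^{-1}=\rho_\lambda(e)\otimes1$. Complex conjugation permutes the components, $\lambda\mapsto\bar\lambda$. By lemma \ref{algebra}(a),
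\begin{align}
\la\Sc_\lambda,\Sc_\mu\ra=0\quad\text{unless }\mu=\bar\lambda. \label{pairing}
\end{align}

\begin{Lemma} \label{blocks}
a) All $m_\lambda$ equal $2$, and $R$ is a direct sum of non-degenerate tensors $R_\lambda$ on the $\Sc_\lambda$.

b) The maps $\rho_\lambda:E\otimes\C\to M_2(\C)$ are bijective, and the quadrics $\{\det\rho_\lambda=0\}$ are pairwise distinct.

c) If $\lambda=\bar\lambda$, the real part of $\D_\lambda$ satisfies the hypotheses of lemma \ref{quaternions}.
\end{Lemma}

\begin{proof}
a) For an endomorphism $A$, let $\tau_i$ be the operator on tensors which replaces the variable $s_i$ by $As_i$. These operators commute. Let $\mathcal J$ be the space of all $A$ with
\begin{align}
(\tau_1+\tau_2-\tau_3-\tau_4)R=0. \label{compatible}
\end{align}
This says that the derivation $\hat A$ of $\Lambda^2\Sc\otimes\C$ induced by $A$ is self-adjoint for $R$.

Put $R'=R(s_2,s_3,s_1,s_4)$ and $R''=R(s_3,s_1,s_2,s_4)$, so that $R+R'+R''=0$. For $A=A_a$, identity (\ref{first}) is the first of the equations
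\begin{align*}
\tau_3R+\tau_1R'+\tau_2R''&=0, & \tau_4R+\tau_2R'+\tau_1R''&=0,\\
\tau_1R+\tau_3R'+\tau_4R''&=0, & \tau_2R+\tau_4R'+\tau_3R''&=0 .
\end{align*}
The others follow by double transpositions of the variables, which fix $R,R',R''$. Subtracting the sum of the first row from the sum of the second gives (\ref{compatible}). So $A_a\in\mathcal J$.

Next, $\mathcal J$ is closed under squaring (for symmetric $A$ this is known, see \cite{MM}). Indeed, if $A\in\mathcal J$, then $\tau_2+\tau_3-\tau_1-\tau_4$ kills $R'$, and $\tau_3+\tau_1-\tau_2-\tau_4$ kills $R''$. Their product kills $R$, that is, $(\tau_1-\tau_2)^2R=(\tau_3-\tau_4)^2R$. By (\ref{compatible}) also $(\tau_1+\tau_2)^2R=(\tau_3+\tau_4)^2R$. Adding these gives $A^2\in\mathcal J$. By lemma \ref{algebra}(c), $\A\subseteq\mathcal J$.

For $A,B\in\A$, the derivation $[\hat A,\hat B]=\widehat{[A,B]}$ is now both skew-adjoint and self-adjoint for $R$. So all $2$-forms $R(s_1,s_2,\cdot,\cdot)$ are invariant under $[\A,\A]=\bigoplus\mathfrak{sl}(m_\lambda,\C)$. A one-dimensional representation equals its transpose, so $m_\lambda\geq2$ by lemma \ref{algebra}(b). An invariant form therefore vanishes on $\Sc_\lambda\times\Sc_\mu$ unless $\lambda=\mu$ and $m_\lambda=2$. The first Bianchi identity shows that $R$ is a direct sum, and non-degeneracy gives the rest.

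b) By the Cayley--Hamilton theorem, any subspace of $M_2(\C)$ containing $1$ is closed under squaring. So $\rho_\lambda$ is onto, by lemma \ref{algebra}(c). If two quadrics agree, then $\rho_\mu\rho_\lambda^{-1}$ preserves $1$ and the determinant. It is therefore $A\mapsto gAg^{-1}$ or $A\mapsto gA^tg^{-1}$. In the first case $\lambda=\mu$, and lemma \ref{algebra}(b) excludes the second.

c) On the real part of $\Sc_\lambda$, the operators $A=\phi_e\phi_0^{-1}$ with $e$ real form an algebra, by (b). It is closed under transposition by lemma \ref{algebra}(a), and its non-zero elements are invertible. Since $A^tA$ has a real eigenvalue, it is a scalar, and this scalar is positive for $e\neq0$.
\end{proof}

Let $\hat\Sc_\lambda\subset E^\perp\otimes\C$ be the preimage of $\Sc_\lambda$. The block structure extends from $R$ to the tractor curvature as follows.

\begin{Lemma} \label{separate}
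If $u\in\D_\lambda$ and $t\in\hat\Sc_\mu$ with $\mu\neq\lambda$, then $\Omega(u,v)t=0$ for all $v\in TM\otimes\C$.
\end{Lemma}

\begin{proof}
For lines $h,h'\subset\C^2$, choose $e$ such that $\rho_\lambda(e)$ has kernel $h$ and image $h'$. Then $\theta_e$ kills $\phi_0^{-1}(h\otimes\C^{r_\lambda})$. For generic $(h,h')$, all $\rho_\nu(e)$ with $\nu\neq\lambda$ are invertible, by lemma \ref{blocks}(b). So $\mathrm{im}\,\theta_e$ contains these $\Sc_\nu$, as well as $h'\otimes\C^{r_\lambda}$. By lemma \ref{basic}(a), $\Omega(u,v)t$ is orthogonal to $\mathrm{im}\,\theta_e$ whenever $\phi_0u\in h\otimes\C^{r_\lambda}$.

Fix a generic $h$ and take two generic values of $h'$. The sum of the two images contains $\Sc\otimes\C$. We claim that it also projects onto $E^*\otimes\C$. By (\ref{selfdual}), the projection of $\mathrm{im}\,\theta_e$ is $e\cdot(\mathrm{Im}\,\HH\otimes\C)$. If $\lambda\neq\bar\lambda$, the quadric $\{\det\rho_\lambda=0\}$ is not real, so a generic $e$ on it is invertible in $\HH\otimes\C$. The projection is then the annihilator of $e$, and two of these span. If $\lambda=\bar\lambda$, use the identification $E=\HH$ of lemma \ref{quaternions}, for which $\rho_\lambda$ is the standard representation. The projection is then the space of matrices with columns in $h'$, and again two of these span.

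So $\Omega(u,v)t=0$ whenever $\phi_0u\in h\otimes\C^{r_\lambda}$ with $h$ generic, and such $u$ span $\D_\lambda$.
\end{proof}

\subsection{Proof of theorem B}

\begin{proof}
The assertion about compact leaves is lemma \ref{basic}(b). Let $x$ be a point of non-degeneracy. Take $e_0=X$ along a transversal through $x$, so small that $R$ is non-degenerate along it. On a dense open subset of this leaf space $M$, the algebra $\A$ and its center have locally constant rank. There the $\Sc_\lambda$ and $\D_\lambda$ are locally smooth subbundles. We show that on this set every $\lambda$ equals $\bar\lambda$.

Suppose that $\lambda\neq\bar\lambda$. Put $\D'=\sum_{\mu\neq\lambda}\D_\mu$ and $\hat\Sc'=\sum_{\mu\neq\lambda}\hat\Sc_\mu$, and let
$$\N=\{z\in\T\otimes\C\ :\ \la\Omega(u,v)z,s\ra=0\ \text{ for all } u,v\in\D_\lambda,\ s\in\hat\Sc_\lambda\}.$$
By lemma \ref{blocks}(a), $\N\cap E^\perp=\hat\Sc'$. Take sections $u,v$ of $\D_\lambda$, $w$ of $\D'$ and $t$ of $\hat\Sc'$. By lemma \ref{separate}, the Bianchi identity $d^\nabla(\Omega t)=\Omega\wedge\nabla t$ reduces to
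$$-\Omega([u,v],w)t=\Omega(u,v)\nabla_wt+\Omega(v,w)\nabla_ut+\Omega(w,u)\nabla_vt .$$
Pair this with $s\in\hat\Sc_\lambda$. The same lemma gives $\Omega(w,\cdot)s=0$, so only the first term on the right survives. Thus
\begin{align}
\nabla_wt\in\N\qquad\text{for } w\in\D',\ t\in\Gamma(\hat\Sc'). \label{key}
\end{align}

Now let $w_1,w_2$ be sections of $\D_{\bar\lambda}\subseteq\D'$, and $t$ a section of $\hat\Sc_{\bar\lambda}\subseteq\hat\Sc'$. By (\ref{pairing}), $\Sc_{\bar\lambda}$ is isotropic. Hence $[w_1,w_2]$ lies in $\D\otimes\C$ by (\ref{levi}), and $\la\nabla_{w_i}t,e\ra=-\la t,\phi_ew_i\ra=0$ for $e\in E$. So $\nabla_{w_i}t$ is a section of $\N\cap E^\perp=\hat\Sc'$. A second application of (\ref{key}) gives
$$\Omega(w_1,w_2)t+\nabla_{[w_1,w_2]}t=\nabla_{w_1}\nabla_{w_2}t-\nabla_{w_2}\nabla_{w_1}t\in\N .$$
For $t=e_0$ the curvature term vanishes, and we conclude that $[w_1,w_2]\in\D'$. For general $t$, (\ref{key}) then shows that $\Omega(w_1,w_2)t\in\N\cap E^\perp=\hat\Sc'$. By (\ref{pairing}) this space is orthogonal to $\hat\Sc_{\bar\lambda}$. So $R_{\bar\lambda}=0$, contradicting lemma \ref{blocks}(a).

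Thus every component is self-conjugate. By lemmas \ref{blocks}(c) and \ref{quaternions}, (\ref{clifford}) holds on each of them with the same form $q$. As the $\Sc_\lambda$ are orthogonal, it holds on $\D$. So $\V$ is shear-free on a dense subset of $F$, and by continuity everywhere. Theorem A completes the proof.
\end{proof}

\section{Examples}

\begin{Example}[Shear, twist and ellipticity]
Let $N$ be the Riemannian Schwarzschild $4$-manifold and $F=F_0\times N$, with $F_0$ flat. The metric is Ricci-flat, so $\Omega$ is the curvature of $N$, whose values span $\so(TN)$. No quaternionic structure commutes with this algebra, so $F$ is nowhere a qc Fefferman space. Every foliation coming from $F_0$ annihilates $\W$.

If $F_0\subset\R^{7,3}$ is a chart of the flat qc Fefferman space, its vertical foliation is projectable and twisting in $F$. So shear-freeness is needed in theorem A. If $F_0=\R^{3,3}$ is foliated by parallel null $3$-planes, the foliation is shear-free, and $\W$ is non-degenerate on the screen. So twist is needed in theorem A, and ellipticity in theorem B.
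\end{Example}

\begin{Example}[The condition $\V\hook\W=0$]
On a qc Fefferman space, replace $f$ by $f+r^2\,k_2^\flat\otimes k_2^\flat$, where $k_1,k_2,k_3$ span $\V$. This changes neither $\Hb$ nor $f|_{\Hb\times\Hb}$, so $\V$ remains shear-free and twisting. Choose the function $r$ with $r(x)=0$ and $dr_x=\ell^\flat$, where $\ell$ is null, $f(\ell,k_2)=0$ and $f(\ell,k_1)=1$. The curvature at $x$ changes by a non-zero multiple of the trace-free tensor $(\ell^\flat\wedge k_2^\flat)^{\otimes2}$. So $k_1\hook\W\neq0$, and (i) of theorem A fails.
\end{Example}

\begin{Example}[Non-degeneracy]
Fix a real $t\neq0$ and put $\phi_eu=eu+t\,\mathrm{Re}(e)\,u\qi$ for $e\in\HH$, $u\in\HH^n$. Since $\la\phi_eu,u\ra=\mathrm{Re}(e)|u|^2$, the map $\phi_e$ is invertible for $e\neq0$. The forms $\Phi_{ab}$ do not depend on $t$. Hence the elements $e\mapsto\phi_eu$ of $\so(\VV)_{-1}=\mathrm{Hom}(\HH,\HH^n)$ span, together with $\g_{-2}$, a subalgebra $\mathfrak n$.

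The map $(g,e)\mapsto\R_+ge$ is a local diffeomorphism from $\exp(\mathfrak n)\times S^3$ to the null rays of $\VV$. Pull back the flat conformal structure. The spheres $\{g\}\times S^3$ then form a projectable, elliptic light-like foliation, and $\W=0$. But (\ref{clifford}) fails, since $\phi_0^t\phi_1+\phi_1^t\phi_0$ is the non-scalar map $u\mapsto-2t\,\qi u\qi$, whereas $\phi_0^t\phi_0=1+t^2$. So non-degeneracy is needed in theorem B.
\end{Example}

\begin{Example}[Projectability]
Let $N=SU(3)/U(1)$ be the $3$-Sasakian manifold over $\C P^2$, with Reeb fields $\xi_a$, and give $F=N\times S^3$ the metric $g_N-g_{S^3}$. Its Weyl tensor is that of $N$, which annihilates the $\xi_a$ and is non-degenerate on the horizontal space. Let $\zeta_a$ be an invariant orthonormal frame of $S^3$ with the same brackets as the $\xi_a$. For any map $r:\C P^2\to SO(3)$, the fields $k_a=\xi_a+\sum_br_{ab}\zeta_b$ generate a locally free action of $SU(2)$ with light-like orbits in the kernel of $\W$.

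For constant $r$, all hypotheses of theorem B hold. In general, $f(D_wk_a,k_b)=-\sum_cdr_{ac}(w)\,r_{bc}$ for horizontal $w$. So for non-constant $r$, lemma \ref{geodesic} shows that the foliation is not projectable, and hence not shear-free, although its leaves are compact with finite fundamental group.
\end{Example}

\end{document}
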